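# A short proof of the spectral flow theorem for nonlocal differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faye and Scheel proved that an asymptotically hyperbolic first-order operator with exponentially localized convolution and shift terms is Fredholm, and that its index is minus the net number of characteristic roots crossing the imaginary axis from left to right. We give a short, self-contained proof under weaker hypotheses. The Fredholm property follows from two identities modulo compact operators. The index is computed by dividing the roots out of the characteristic matrix one at a time, which leaves a scalar ordinary differential equation. Degenerate crossings are treated directly, so no transversality argument is needed.

## 1. The theorem

Write $L^2=L^2(\mathbb R,\mathbb C^n)$ and $H^1=H^1(\mathbb R,\mathbb C^n)$. Matrices carry the operator norm $|\cdot|$, and roots are always counted with multiplicity.

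Fix $\eta>0$. Let $\mathcal M$ be the space of complex $n\times n$ matrix-valued Borel measures on $\mathbb R$ with
$$\|\mu\|=\int e^{\eta|y|}\,d|\mu|(y)<\infty .$$
Our standing hypothesis is:

**(H)** The map $\rho\mapsto\mu_\rho$ is continuous from $[-\infty,+\infty]$ to $\mathcal M$.

We study the operator
$$(Tu)(x)=u'(x)-\int\mu_x(dy)\,u(x-y).$$
Freezing the coefficients at $\rho$ gives the characteristic matrix and its determinant,
$$\Delta_\rho(\nu)=\nu I-\int e^{-\nu y}\mu_\rho(dy),\qquad d_\rho=\det\Delta_\rho .$$
We abbreviate the subscripts $\pm\infty$ to $\pm$. The measure $\mu_\rho$ is *hyperbolic* if $d_\rho$ has no root on $i\mathbb R$.

In the strip $|\operatorname{Re}\nu|<\eta$, the function $\Delta_\rho$ is holomorphic and satisfies
$$|\Delta_\rho(\nu)-\nu I|\le M:=\max_\rho\|\mu_\rho\|,\qquad |\Delta_\rho(\nu)-\Delta_{\rho'}(\nu)|\le\|\mu_\rho-\mu_{\rho'}\|.\tag{1}$$
So all roots satisfy $|\nu|\le M$, and each closed substrip contains finitely many roots of $d_\rho$. On a vertical line or closed substrip containing none of them,
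$$|\Delta_\rho(\nu)^{-1}|\le \frac{C}{1+|\nu|}\tag{2}$$
for some $C$. This follows from a Neumann series for large $|\nu|$ and from compactness elsewhere.

**The crossing number.** Suppose that $\mu_\rho$ is hyperbolic except at finitely many points $\rho_1,\dots,\rho_m\in\mathbb R$. Fix $\delta\in(0,\eta)$ so small that none of $d_-,d_{\rho_1},\dots,d_{\rho_m}$ has a root with $0<|\operatorname{Re}\nu|\le\delta$. Put
$$R(\rho)=\#\{\text{roots of }d_\rho\text{ with }0<\operatorname{Re}\nu<\delta\}.$$
For $\rho$ near $\rho_j$, (1) shows that $d_\rho$ has no root on the lines $\operatorname{Re}\nu=\pm\delta$. By Rouché's theorem, its roots between these lines are exactly those that emerge from the imaginary roots of $d_{\rho_j}$, and $R$ is constant just to the left and just to the right of $\rho_j$. Define
$$\operatorname{cross}(\mu)=\sum_{j=1}^m\big(R(\rho_j+)-R(\rho_j-)\big).$$
This is the definition in [FS, §4.1], where $R(\rho_j\pm)$ is called $M_j^{R_\pm}$.

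**Theorem.** *Assume* (H), *and assume that $\mu_-$ and $\mu_+$ are hyperbolic.*

**(a)** *The operator $T:H^1\to L^2$ is Fredholm, and its index depends only on $\mu_-$ and $\mu_+$.*

**(b)** *If $\mu_\rho$ is hyperbolic for all but finitely many $\rho$, then $\operatorname{ind}T=-\operatorname{cross}(\mu)$.*

Faye and Scheel treat the case
$$\mu_x=\mathcal K(y;x)\,dy+\sum_{j}A_j(x)\,\delta_{\xi_j},$$
with countably many shifts $\xi_j$. Their hypotheses include the following:

- The map $x\mapsto\mathcal K(\cdot\,;x)$ is $C^1$ into $L^1(e^{\eta|y|}dy)$ and has limits in that space at $\pm\infty$.
- Each $A_j$ is $C^1$ with limits at $\pm\infty$, and $\sum_j e^{\eta|\xi_j|}\sup_x|A_j(x)|<\infty$.

These imply (H). Parts (a) and (b) therefore contain Theorems 2 and 3 of [FS], which together are the precise form of their main result, Theorem 1. The case of real coefficients follows by complexification.

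## 2. Earlier proofs and what is new

For ordinary differential equations the result goes back to Palmer [P]. Mallet-Paret [MP] proved it for finitely many shifts. Faye and Scheel [FS] proved it for infinite-range kernels by combining his method with that of Robbin and Salamon [RS].

To our knowledge, [FS] remains the simplest available proof in this generality. Cannon and Scheel [CS] treat a related class, whose principal part is a multiplication operator, by the same scheme of a priori estimates, adjoints and generic crossings. Schouten-Straatman and Hupkes [SH] quote the Fredholm theorem from [FS].

**What is new** is the proof in §§3–4. Faye and Scheel deduce from their theorem how the index changes under an exponential weight. We reverse the order: we prove a formula of that kind first, by induction on the number of roots (Lemma 3), and the spectral flow formula follows at once. The two proofs compare as follows.

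| Step in [FS] | Here |
|---|---|
| Four-step a priori estimate and closed range lemma, for $T$ and its adjoint | Lemmas 1 and 2 |
| Homotopy showing that only the limits matter | Read off from (4) |
| Cocycle identity, by a rotation in dimension $2n$ | Read off from (3) |
| Reduction to simple crossings, using rank submanifolds, incommensurable shifts, the transversality density theorem and Sard's theorem | Not needed |
| Normal form at a simple crossing, quoted from [MP] | Not needed |
| Kernel and cokernel of a nonlocal equation in weighted spaces | The scalar equation $u'=c(x)u$ |

The hypotheses are also weaker. We need no differentiability in $x$, no uniform pointwise convergence of the kernels, and none of the conditions that [FS] impose on the sheared kernel $\mathcal K(y;x+y)$.

**Credit for the tools.** The individual devices are classical. The operator $W(a)$ below is a paired Wiener–Hopf operator, and Lemma 2 is standard in that theory [GF]; for convolution operators with variable coefficients see [KS]. Splitting off one zero at a time is the usual way to factor rational matrix functions [CG]. Lemma 3 is an analogue of the index change formula of Lockhart and McOwen [LM].

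After §3 one could instead invoke the Gohberg–Krein index theorem [GK] and convert its winding number into a count of crossings. That would move the main difficulty into a citation. The usual proofs of that theorem use a matrix factorization theorem, a deformation of matrix loops to scalar ones, or traces of products of Hankel operators (for a short proof via Hankel operators, see [TWZ]). We use none of these. In §5 we recover the winding number formula as a consequence.

**Facts used without proof.** Besides elementary real, complex and Fourier analysis, we use only these textbook facts about bounded operators between Hilbert spaces [C].

- Operators with square-integrable kernels are compact. So are norm limits of compact operators, and operators that send weakly null sequences to norm-null sequences.
- An operator that is invertible modulo compact operators is Fredholm.
- Compact perturbations and sufficiently small perturbations preserve the Fredholm property and the index.
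- A product of Fredholm operators is Fredholm, and the indices add.

## 3. The Fredholm property

**Lemma 1.** *Let $x\mapsto\sigma_x\in\mathcal M$ be bounded on $\mathbb R$ and continuous for $x\ne0$. Then*
$$(N_\sigma u)(x)=\int\sigma_x(dy)\,u(x-y)$$
*defines an operator $H^1\to L^2$ of norm at most $C_\eta\sup_x\|\sigma_x\|$. It is compact if $\|\sigma_x\|\to0$ as $|x|\to\infty$.*

*Proof.* Each $u\in H^1$ is bounded and continuous, so $N_\sigma u$ is continuous for $x\neq0$. Apply the Sobolev inequality $\sup|f|\le\|f\|_{H^1}$ to $f(y)=e^{-\eta|y|}u(x-y)$. This gives
$$|(N_\sigma u)(x)|^2\le\|\sigma_x\|^2\sup|f|^2\le (2+2\eta^2)\,\|\sigma_x\|^2\int e^{-2\eta|y|}\big(|u|^2+|u'|^2\big)(x-y)\,dy .$$
Integrating in $x$ gives the norm bound.

By that bound, it suffices to prove compactness when $\sigma_x=0$ for large $|x|$. Let $u_k\to0$ weakly in $H^1$. Then the $u_k$ are uniformly bounded and tend to $0$ pointwise. Dominated convergence, first in $y$ and then in $x$, gives $N_\sigma u_k\to0$ in $L^2$. ∎

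Write $\partial=d/dx$. Lemma 1 shows in particular that $T=\partial-N_\mu$ is bounded from $H^1$ to $L^2$.

For a matrix function $a$ on $i\mathbb R$, let $a(\partial)$ be the Fourier multiplier $\hat u(\ell)\mapsto a(i\ell)\hat u(\ell)$, where $\hat u(\ell)=\int e^{-i\ell x}u(x)\,dx$. Its norm on $L^2$ is at most $\sup|a|$. Let $P$ be multiplication by the indicator function of $(0,\infty)$, and let $Q=1-P$.

Let $\mathcal G$ be the group of continuous maps $a:i\mathbb R\to GL_n(\mathbb C)$ that tend to $I$ at infinity, with the pointwise product and the sup-norm distance. For $a\in\mathcal G$ put
$$W(a)=P\,a(\partial)+Q:\ L^2\to L^2 .$$

**Lemma 2.** *Each $W(a)$ is Fredholm. The function $\iota(a)=\operatorname{ind}W(a)$ is locally constant on $\mathcal G$, and $\iota(ab)=\iota(a)+\iota(b)$.*

*Proof.* Multiplying out gives
$$W(a)W(b)-W(ab)=P\,a(\partial)\,Q\,\big(1-b(\partial)\big).\tag{3}$$
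We claim that $Pa(\partial)Q=P(a(\partial)-1)Q$ is compact. By uniform approximation we may assume that $a-I$ is smooth with compact support. Then $a(\partial)-1$ is convolution with a Schwartz function $k$. The kernel of $Pa(\partial)Q$ is square integrable, because
$$\iint_{y<0<x}|k(x-y)|^2\,dx\,dy=\int_0^\infty t\,|k(t)|^2\,dt<\infty .$$
This proves the claim.

Since $W(I)=1$, identity (3) shows that $W(a^{-1})$ is a two-sided inverse of $W(a)$ modulo compact operators. So $W(a)$ is Fredholm, and (3) also gives additivity. Local constancy follows from $\|W(a)-W(b)\|\le\sup|a-b|$. ∎

**Proof of part (a).** Let $T_\pm=\Delta_\pm(\partial)$ be the operators with constant coefficients $\mu_\pm$. By (1), (2) and Plancherel's theorem, $T_-:H^1\to L^2$ is an isomorphism. Put
$$a_\rho=\Delta_\rho\Delta_-^{-1}=I+(\Delta_\rho-\Delta_-)\Delta_-^{-1}.$$
By (1) and (2), $a_\rho\in\mathcal G$ whenever $\mu_\rho$ is hyperbolic.

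Let $\sigma_x=\mu_x-\mu_+$ for $x>0$ and $\sigma_x=\mu_x-\mu_-$ for $x\le0$. Then
$$T+N_\sigma=PT_++QT_-=W(a_+)\,T_- .\tag{4}$$
The operator $N_\sigma$ is compact by Lemma 1, and $W(a_+)$ is Fredholm by Lemma 2. Hence $T$ is Fredholm and
$$\operatorname{ind}T=\iota(a_+)=\iota(\Delta_+\Delta_-^{-1}).\tag{5}$$
The right side depends only on $\mu_\pm$. ∎

## 4. The index

For a function $a$ of $\nu$ and a real number $s$, write $a^{(s)}(\nu)=a(\nu+s)$. If $a$ is defined on a strip, $\iota(a)$ refers to its restriction to $i\mathbb R$.

**Lemma 3.** *Let $S=\{0\le\operatorname{Re}\nu\le\delta\}$, where $\delta>0$. Let $a$ be an $n\times n$ matrix function that is holomorphic near $S$, tends to $I$ as $\nu\to\infty$ in $S$, and is invertible on both boundary lines. Let $Z(a)$ be the number of roots of $\det a$ in $S$. Then*
$$\iota(a^{(\delta)})=\iota(a)+Z(a).$$

*Proof.* We first compute $\iota$ for the elementary factor
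$$b(\nu)=\operatorname{diag}\Big(\frac{\nu-\lambda}{\nu+\kappa},1,\dots,1\Big),\qquad \kappa>0,\quad \operatorname{Re}\lambda\ne0 .$$
The operator $W(b)$ is the identity on the last $n-1$ components. On the first component, composing on the right with the isomorphism $\partial+\kappa:H^1\to L^2$ turns it into
$$P(\partial-\lambda)+Q(\partial+\kappa)=\partial-c(x),\qquad c(x)=\begin{cases}\lambda,&x>0,\\-\kappa,&x\le0.\end{cases}$$
The solutions of $u'=cu$ are the multiples of $e^{c(x)x}$. This function grows at $-\infty$, so the kernel is trivial. A function $v\in L^2$ is orthogonal to the range exactly when $\bar v'=-c\bar v$ as distributions, that is, when $\bar v$ is a multiple of $e^{-c(x)x}$. This function lies in $L^2$ exactly when $\operatorname{Re}\lambda>0$. The range is closed by Lemma 2, so
$$\iota(b)=\begin{cases}-1,&\operatorname{Re}\lambda>0,\\ \phantom{-}0,&\operatorname{Re}\lambda<0.\end{cases}\tag{6}$$

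We now use induction on $Z(a)$, which is finite because $\det a$ is holomorphic and tends to $1$.

If $Z(a)=0$, then $s\mapsto a^{(s)}$, $0\le s\le\delta$, is a path in $\mathcal G$. It is continuous because $a$ is uniformly continuous on $S$. So $\iota(a^{(\delta)})=\iota(a)$ by Lemma 2.

Otherwise, let $\lambda$ be a root of $\det a$, so that $0<\operatorname{Re}\lambda<\delta$. Choose a basis of $\mathbb C^n$ whose first vector lies in $\ker a(\lambda)$. This conjugates $a$, $W(a)$ and $W(a^{(\delta)})$ by a constant matrix, so it changes none of the three numbers in the lemma. The first column of $a$ now vanishes at $\lambda$.

Take $b$ as above, with this $\lambda$ and with $\kappa=1$. The function $g=ab^{-1}$ is obtained by multiplying the first column of $a$ by $(\nu+1)/(\nu-\lambda)$, so its singularity at $\lambda$ is removable. Thus $g$ satisfies the hypotheses of the lemma, with $Z(g)=Z(a)-1$.

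The factor $b^{(\delta)}$ has parameters $\lambda-\delta$ and $1+\delta$. So (6) gives $\iota(b)=-1$ and $\iota(b^{(\delta)})=0$. By additivity and the induction hypothesis,
$$\iota(a^{(\delta)})-\iota(a)=\iota(g^{(\delta)})-\iota(g)+1=Z(g)+1=Z(a).\qquad∎$$

**Proof of part (b).** Take $\delta$ as in the definition of the crossing number, and let $S$ be the corresponding strip. Since $d_-$ has no root in $S$, the function $a_\rho=\Delta_\rho\Delta_-^{-1}$ is holomorphic near $S$, and $\det a_\rho$ has the same roots in $S$ as $d_\rho$. By (1) and (2), $a_\rho$ tends to $I$ at infinity in $S$, and it depends continuously on $\rho\in[-\infty,+\infty]$ in the sup norm over $S$.

By Lemma 2, the function $\rho\mapsto\iota(a_\rho)$ is locally constant on $[-\infty,+\infty]\setminus\{\rho_1,\dots,\rho_m\}$. It equals $\iota(I)=0$ at $-\infty$, and by (5) it equals $\operatorname{ind}T$ at $+\infty$. So $\operatorname{ind}T$ is the sum of its jumps.

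For all $\rho$ near $\rho_j$, including $\rho_j$ itself, $d_\rho$ has no root on $\operatorname{Re}\nu=\delta$. Hence $a_\rho^{(\delta)}\in\mathcal G$, and $\iota(a_\rho^{(\delta)})$ is constant near $\rho_j$. For such $\rho\ne\rho_j$, Lemma 3 gives
$$\iota(a_\rho)=\iota(a_\rho^{(\delta)})-R(\rho).$$
The jump at $\rho_j$ is therefore $-\big(R(\rho_j+)-R(\rho_j-)\big)$. Summing over $j$ gives $\operatorname{ind}T=-\operatorname{cross}(\mu)$. ∎

This completes the proof of the theorem.

## 5. A by-product: the index as a winding number

Lemma 3 also yields the Gohberg–Krein formula for $W(a)$. This gives the index of $T$ with no assumption on the crossings.

**Corollary.** *Under the hypotheses of part* (a),
$$\operatorname{ind}T=\frac1{2\pi}\Big[\arg\frac{d_+(i\ell)}{d_-(i\ell)}\Big]_{\ell=-\infty}^{\ell=+\infty}.$$

*Proof.* For $a\in\mathcal G$, let $w(a)$ be the winding number of $\ell\mapsto\det a(i\ell)$ about $0$. Like $\iota$, it is additive and locally constant. By (5) it suffices to show that $\iota=w$.

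The map $z=(\nu-1)/(\nu+1)$ identifies $i\mathbb R\cup\{\infty\}$ with the unit circle. By the Weierstrass approximation theorem, each $a\in\mathcal G$ is a uniform limit of matrix Laurent polynomials in $z$. After adding small constants, these equal $I$ at $z=1$, and so eventually lie in $\mathcal G$. Each of them has the form $(z^kI)^{-1}p$, where both $z^kI$ and $p$ are polynomials in $z$ belonging to $\mathcal G$. We may therefore assume that $a$ is a polynomial in $z$.

Then $a$ is holomorphic for $\operatorname{Re}\nu>-1$ and tends to $I$ at infinity. Choose $\delta>0$ so large that $|a-I|\le\frac12$ on $\operatorname{Re}\nu\ge\delta$. The segment from $a^{(\delta)}$ to $I$ lies in $\mathcal G$, so $\iota(a^{(\delta)})=0$. By Lemma 3, $-\iota(a)$ is the number of roots of $\det a$ in the right half-plane. The upward imaginary axis runs clockwise around that half-plane, so by the argument principle this number is $-w(a)$. ∎

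## References

[C] J. B. Conway, *A Course in Functional Analysis*, 2nd ed., Springer, 1990.

[CG] K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

[CS] O. Cannon and A. Scheel, Coherent structures in nonlocal systems — functional analytic tools, arXiv:2206.11921.

[FS] G. Faye and A. Scheel, Fredholm properties of nonlocal differential operators via spectral flow, *Indiana Univ. Math. J.* 63 (2014), 1311–1348. Numbering follows arXiv:1306.3044.

[GF] I. Gohberg and I. A. Fel'dman, *Convolution Equations and Projection Methods for Their Solution*, Amer. Math. Soc., 1974.

[GK] I. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, *Amer. Math. Soc. Transl.* (2) 14 (1960), 217–287.

[KS] N. K. Karapetyants and S. G. Samko, On a class of integral equations of convolution type and its applications, *Math. USSR-Izv.* 5 (1971), 731–744.

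[LM] R. B. Lockhart and R. C. McOwen, Elliptic differential operators on noncompact manifolds, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 12 (1985), 409–447.

[MP] J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type, *J. Dynam. Differential Equations* 11 (1999), 1–47.

[P] K. J. Palmer, Exponential dichotomies and transversal homoclinic points, *J. Differential Equations* 55 (1984), 225–256.

[RS] J. Robbin and D. Salamon, The spectral flow and the Maslov index, *Bull. London Math. Soc.* 27 (1995), 1–33.

[SH] W. M. Schouten-Straatman and H. J. Hupkes, Exponential dichotomies for nonlocal differential operators with infinite range interactions, arXiv:2001.11257.

[TWZ] T. Tradler, S. O. Wilson and M. Zeinalian, One more proof of the index formula for block Toeplitz operators, *J. Operator Theory* 76 (2016), 171–174.
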